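\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Nishimori point of the 2D Potts gauge glass at large $q$\\
and the percolation backbone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the magnetic exponents at the Nishimori point of the
square-lattice $q$-state Potts gauge glass in the limit of large $q$. We prove
that every moment of the spin correlation function is, up to constant factors,
the probability that two sites are joined by two bond-disjoint percolation
paths. At finite $q$ this holds up to distances that grow as a power of $\ln q$.
With the standard percolation exponents, the limiting value is
$\eta_n=0.71333\ldots$ for all $n$, twice the backbone exponent. Percolation on
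Potts clusters would give $5/24$, although it has the same leading central
charge. The result persists down to zero temperature. We also prove that
$\eta_1=\eta_2$ for every finite $q$.
\end{abstract}

\noindent{\bf Keywords:} Spin glass, Potts model, Nishimori line, backbone exponent

\section*{Introduction}

The Nishimori point is a strong-disorder fixed point of two-dimensional random
magnets, and it also sets the decoding threshold of the toric code \cite{DKLP}.
Its exponents are known mainly from numerical work. A recurring question is how
it is related to percolation.

Honecker, Jacobsen, Picco and Pujol \cite{HJPP} studied this question with
transfer matrices for $q=2$ and $q=3$ states. They found central charges close
to those of percolation, but different magnetic exponents, and they left open
the cases of $q>4$ and of zero temperature. Here we treat the same model at
large $q$, where the exponents can be found exactly. The central charge is then
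that of percolation, while the spin correlations are those of its backbone.

\section{Phase Diagram}

The Potts gauge glass \cite{NS,JP} has spins $S_i\in\Z_q$ and energy
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}\delta(S_i-S_j+J_{ij})\,,
\end{equation}
where $\delta$ is the Kronecker symbol on $\Z_q$. The twists $J_{ij}=-J_{ji}$ are
independent and take each non-zero value with probability $p\le1/q$. We generate
them in two steps. A bond is \emph{open} with probability $t=1-qp$, and then
$J_{ij}=0$. Otherwise it is \emph{closed}, and $J_{ij}$ is uniform on $\Z_q$. The
set $\omega$ of open bonds is thus a bond percolation. The Nishimori line
\cite{N} is
\begin{equation}
e^\beta=1+\frac{qt}{1-t}\,.
\label{line}
\end{equation}
Unless stated otherwise we work on this line, in the box
$\Lambda_L=[-L,L]^2$ with free boundary conditions. Its sites and bonds are
denoted by $V$ and $E$, and distances are in the maximum norm. The correlation
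function and its moments are
\begin{equation}
g=\langle\delta(S_x-S_y)\rangle\,,\qquad G=\frac{qg-1}{q-1}\,,\qquad
M_n(x,y)=\lim_{L\to\infty}[G^n]\,,
\end{equation}
where $[\cdots]$ is the disorder average and $n=1,2,\ldots$. The exponents are
defined by $M_n\sim r^{-\eta_n}$ with $r=|x-y|$.

We shall use the Bayesian form of the Nishimori condition \cite{Iba}. Draw
independent uniform $\sigma_i\in\Z_q$ and set $Y_{ij}=\sigma_i-\sigma_j-J_{ij}$.
By Bayes' rule and (\ref{line}), $\sigma+S$ is a sample from the law of $\sigma$
given $Y$. With $u=\sigma_x-\sigma_y$ and $w(a)=\Prob(u=a\,|\,Y)$ we therefore
have $g=w(u)$, and for any function $f$
\begin{equation}
[f(g)]=\E\sum_a w(a)f(w(a))\,.
\label{bayes}
\end{equation}
This has two consequences. First, $[g^n]=\E\sum_aw(a)^{n+1}$ can only increase
when $w$ is conditioned on more data, by Jensen's inequality. Hence the limits
$M_n$ exist. Also $M_1$ increases with $t$, since lowering $t$ amounts to
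randomizing more of the $Y_{ij}$. Second, let an event ${\cal A}$ and a guess
$\hat u$ both be determined by $Y$. Keeping only the term $a=\hat u$ gives
\begin{equation}
[g^n]\ge\Prob({\cal A})-(n+1)\,\Prob({\cal A},\,\hat u\ne u)\,.
\label{guess}
\end{equation}
The magnetization is defined by $m^2=\liminf_{r\to\infty}M_1$, and the Nishimori
point by $t_N=\inf\{t:m>0\}$.

For $q=2$, later numerical work has confirmed that this point differs from
percolation \cite{MC,PHP}. The most precise values are $p_c=0.1092212(4)$ and
$1/\nu=0.652(2)$ \cite{WDZ}. Exact values of the correlation length exponents
have been proposed in \cite{Delfino}. Exact magnetic exponents are known at the
``higher'' Nishimori points of measured critical systems
\cite{Patil1,WDN,Patil2}, which form different universality classes. For $q>4$
there are estimates of the location of the transition \cite{AWK,MT}. On the
rigorous side, correlations have been bounded from above by ordinary percolation
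connectivities \cite{AMMSS,AB,PW}. We are not aware of an earlier exact magnetic
exponent at the Nishimori point of this model.

We close this section with the percolation input. Following \cite{Stanley}, an
open bond is \emph{red} if it lies on every open path from $x$ to $y$. On the
event $x\leftrightarrow y$ that such a path exists, $R$ is the number of red
bonds. The \emph{blobs} are the components that remain when all open bonds lying
on no open cycle are deleted. By Menger's theorem, $x$ and $y$ are in the same
blob, written $x\Leftrightarrow y$, exactly when two bond-disjoint open paths
join them.

Let $B(r)$ be the probability at $t=1/2$ that two bond-disjoint open paths lead
from the origin to distance $r$. Let $\xi(t)$ be the smallest side for which a
square is crossed with probability larger than a fixed constant close to $1$, so
that $\xi(1/2)=\infty$. Constants $C$ may change from line to line, and $\asymp$
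means equality up to constant factors. The following standard estimates hold
uniformly in $t\ge1/2$ \cite{Kesten,Nolin}. Arms are always required to be
bond-disjoint, and $a<b$ are the radii of an annulus.

\begin{itemize}
\item[(P1)] $B(2r)\ge B(r)/C$. For $b\le\xi$, two open arms cross the annulus
with probability at most $CB(b)/B(a)$.
\item[(P2)] For $b\le\xi$, six arms in the order open, open, dual, open, open,
dual cross it with probability at most $C(a/b)^{2+\zeta}$, for some $\zeta>0$.
\item[(P3)] A rectangle of fixed shape and width $b$ has no open crossing with
probability at most $Ce^{-b/C\xi}$.
\item[(P4)] $\Prob(x\Leftrightarrow y\hbox{ within }x+\Lambda_{2r})\ge B(r)^2/C$.
For $t>1/2$, two open arms lead from the origin to infinity with probability at
least $B(\xi)/C$.
\item[(P5)] There is $\alpha\in(1,2)$ with the following property. For any square
$Q$ and any annulus centered in $Q$, their intersection has two distinct crossing
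open clusters with probability at most $C(a/b)^\alpha$.
\end{itemize}

Estimate (P2) follows from the five-arm exponent $2$ and Reimer's inequality.
Estimate (P4) follows by joining arms through an open circuit and applying the
FKG inequality. In (P5), $\alpha$ is any exponent in $(1,2)$ for which the
alternating four-arm probability is at most $C(a/b)^\alpha$, and one exists by
\cite{Garban}. Indeed, two clusters force four arms until the annulus meets
$\partial Q$. Further out they force three half-plane arms, whose exponent is
$2$, and beyond $\xi$ the dual arm between them is controlled by (P3).

\section{Results}

Fix $0<\kappa<1/(2-\alpha)$ and put $r_q=(\ln q)^\kappa$. The choice $\kappa=1$
is always allowed. Our main result is the following.

\begin{theorem}
There is an absolute constant $C$ with the following property. Let
$1/2\le t<1$, $x\neq y$ and $s=\min(r,\xi(t))$. Then
\begin{align}
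M_n(x,y)&\le C\,B(s)^2 &&\hbox{for all }q\ge2\hbox{ and }n\ge1,\label{upper}\\
M_n(x,y)&\ge C^{-1}B(s)^2 &&\hbox{if }q\ge q_0(n,\kappa)\hbox{ and }s\le r_q.\label{lower}
\end{align}
\end{theorem}

Before proving it we draw the consequences. By (\ref{upper}) we have
$t_N\ge1/2$. By (\ref{lower}), $m>0$ on the set $\{t:\xi(t)\le r_q\}$. This set
is open, so it does not contain $t_N$. Thus $\xi(t_N)>r_q$, and $t_N\to1/2$ as
$q\to\infty$. For large $q$ we obtain
\begin{align}
M_n(x,y)&\asymp B(r)^2 &&\hbox{at }t=t_N,\hbox{ for }r\le r_q,\label{crit}\\
m(t)&\asymp B(\xi(t)) &&\hbox{for }\xi(t)\le r_q.\label{magn}
\end{align}
The van den Berg--Kesten inequality bounds $B(r)$ by the square of the one-arm
probability, and that square is comparable to $\Prob_{1/2}(x\leftrightarrow y)$.
Hence in (\ref{crit}) we have $M_n\le C\,\Prob_{1/2}(x\leftrightarrow y)^2$. The
decay exponent is at least twice that of percolation clusters.

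To turn these statements into numbers we use the standard percolation exponents
$\nu=4/3$, $\alpha\uparrow5/4$ \cite{SW} and $B(r)=r^{-x_B+o(1)}$. Nolin, Qian,
Sun and Zhuang \cite{NQSZ} showed that $x_B=0.356666\ldots$ is the unique root
in $(1/4,2/3)$ of
\begin{equation}
\frac{\sqrt{36x_B+3}}{4}+\sin\frac{2\pi\sqrt{12x_B+1}}{3}=0\,,
\end{equation}
and that it is transcendental. These values are proved for site percolation on
the triangular lattice. We take them over to the square lattice by universality
(convergence of that model to the same loop ensemble is the subject of the
preprint \cite{OA}). None of our proofs uses this step. Taking $q\to\infty$
first, we find for every $n$
\begin{equation}
\eta_n=2x_B=0.71333\ldots\,,\qquad m\sim(t-\tfrac12)^{4x_B/3}=(t-\tfrac12)^{0.47555\ldots}\,.
\label{values}
\end{equation}
The cluster values are $5/24$ and $5/36$. Any $\kappa<4/3$ is then allowed in
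the definition of $r_q$.

\paragraph{Central charge.}
The free energy does not see the difference. The probability of $Y$ is
$q^{-|V|}p^{|E|}Z$, where $Z$ is the partition function. Given $\omega$, the field
$Y$ is uniform among the fields that sum to zero around every cycle of $\omega$.
There are $q^{|E|-{\rm cyc}(\omega)}$ of them, where
${\rm cyc}(\omega)=|\omega|-|V|+K(\omega)$ and $K$ counts clusters. The entropy
of $Y$ exceeds its entropy given $\omega$ by an amount between $0$ and
$|E|\ln2$. On a cylinder of width $L$, the value $f_L$ of $[\ln Z]$ per site is
therefore
\begin{equation}
f_L=\big(2t+K_L(t)\big)\ln q-2\ln(1-t)-i_L\,,\qquad0\le i_L\le2\ln2\,,
\end{equation}
where $K_L$ is the mean number of clusters per site. At $t_N$ this gives
$f_L/\ln q\to1+K_L(1/2)$. So every finite-width estimate of $c/\ln q$ converges
to the corresponding estimate for percolation, whose value at large width is
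$5\sqrt3/4\pi$ \cite{JC}.

\paragraph{The first two moments.}
For $q=2$ one has $[G]=[G^2]$. The identity fails for $q>2$, but the exponents
remain equal.

\begin{theorem}
For every $q\ge2$, everywhere on the Nishimori line,
\begin{equation}
\frac{[G]}{q(q-1)}\le[G^2]\le\frac{q\,[G]}{q-1}\,.
\label{two}
\end{equation}
In particular $\eta_1=\eta_2$.
\end{theorem}

\begin{proof}
Put $\gamma_a=(qw(a)-1)/(q-1)$, so that $\sum_a\gamma_a=0$. By (\ref{bayes}),
\[
[G]=\frac{q-1}{q}\,\E\sum_a\gamma_a^2\,,\qquad[G^2]=\E\sum_aw(a)\gamma_a^2\,.
\]
The upper bound follows from $w\le1$. For the lower bound, $w(a)>1/q$ whenever
$\gamma_a>0$. These terms make up at least a fraction $1/q$ of
$\sum_a\gamma_a^2$, because
\[
\sum_{\gamma_a<0}\gamma_a^2\le\Big(\sum_{\gamma_a>0}\gamma_a\Big)^2\le(q-1)\sum_{\gamma_a>0}\gamma_a^2\,.\qedhere
\]
\end{proof}

For $q=3$, the values $\eta_1=0.21239(35)$ and $\eta_2=0.25192(39)$ were reported
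in \cite{HJPP} for widths up to $12$. By (\ref{two}), this splitting cannot
persist at large distances.

\paragraph{Upper bound.}
The bound $[G]\le\Prob(x\leftrightarrow y)$ comes from revealing $\omega$, as in
\cite{AMMSS}. We reveal only the cycles of $\omega$, and gain a factor for each
red bond.

\begin{lemma}
For every $q\ge2$ and every finite graph, $[G]\le\E(t^R;\,x\leftrightarrow y)$.
\end{lemma}

\begin{proof}
Let $\omega^\circ$ be the set of bonds lying on cycles of $\omega$. Let
$(\sigma',\omega')$ be a conditionally independent copy of $(\sigma,\omega)$ given
$(Y,\omega^\circ)$, and put $u'=\sigma'_x-\sigma'_y$. We have conditioned on more
data than $Y$, so $[g]\le\Prob(u'=u)$.

As noted above, the law of $Y$ given $\omega$ depends only on $\omega^\circ$.
Hence, given $(\sigma,\omega,J)$, we have $\omega'=\omega^\circ\cup F$, where $F$
has weight $(t/(1-t))^{|F|}$ among the sets of further bonds that create no new
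cycle. In particular $\omega'$ is independent of $J$ given $\omega$. The allowed
sets $F$ are closed under removal of bonds. Summing over the removals of subsets
of a fixed set $X$ gives
\begin{equation}
\Prob(X\subset F\,|\,\omega)\le t^{|X|}.
\label{forest}
\end{equation}

Given $(Y,\omega')$, the field $\sigma'$ is uniform among those with
$\sigma'_i-\sigma'_j=Y_{ij}$ on $\omega'$. If $\omega'$ does not join $x$ to $y$,
then $u'=u$ has probability $1/q$. If it does, choose a self-avoiding path in
$\omega'$ by a fixed rule. Then $u-u'$ is the sum of the twists along this path,
which is uniform unless the path lies in $\omega$. It follows that $[G]$ is at
most the probability that $\omega\cap\omega'$ joins $x$ to $y$. On that event all
red bonds of $\omega$ belong to $F$, since none of them is in $\omega^\circ$. Now
apply (\ref{forest}).
\end{proof}

A fixed penalty per red bond could in principle give an exponent that varies
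with the penalty. It does not, because a red bond far from $x$ and $y$ is almost
always accompanied by many others.

\begin{lemma}
For each $\rho\in(0,1)$, percolation on $\Z^2$ with $t\ge1/2$ satisfies
$\E(\rho^R;\,x\leftrightarrow y)\le C_\rho B(s)^2$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large. Shell $j$ around $x$ consists of the bonds whose
midpoints are at a distance in $[2^j,2^{j+1})$ from $x$. We use the shells with
$j\ge j_0$, a fixed constant, and $2^{j+1}\le s/8$, together with the
corresponding shells around $y$.

Let $e$ be a red bond in shell $j$. Consider an annulus around $e$, of outer
radius at most $2^{j-2}$, that contains no red bond. The clusters of $x$ and $y$
in $\omega\setminus\{e\}$ are distinct, and both cross the annulus. A bond lying
on all crossings made by one of these clusters would be red. By Menger's theorem
each cluster thus provides two bond-disjoint arms. Dual arms separate the two
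clusters, so the six-arm event of (P2) occurs.

Cut the box of radius $2^{j-2}$ around $e$ into dyadic annuli. Call $e$
\emph{exceptional} if one can discard at most $\epsilon j$ of them so that each
remaining run of consecutive annuli is crossed by six arms as in (P2). This is a
local event, similar to the arm events with defects of \cite{Nolin}. By
independence its probability is at most
\[
\sum_{i\le\epsilon j}\binom ji C^{i+1}\,2^{-(2+\zeta)j}\le C\,2^{-(2+\zeta/2)j}
\]
for a small fixed $\epsilon>0$. Let ${\cal E}_j$ be the event that shell $j$ has
an exceptional bond. Then $\Prob({\cal E}_j)\le C2^{-\zeta j/2}$, and
${\cal E}_j$ depends only on shells $j-1$, $j$, $j+1$. If shell $j$ has a red
bond and ${\cal E}_j$ fails, these three shells contain at least $\epsilon j$ red
bonds.

Now fix the set $I$ of shells that contain red bonds. Among the three classes of
$j$ modulo $3$, choose $I'\subset I$ with $\sum_{I'}j\ge\frac13\sum_Ij$. Then
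\[
\rho^R\le\prod_{j\in I'}\big({\bf 1}_{{\cal E}_j}+\rho^{\epsilon j}\big).
\]
The factors are independent, with means at most $C2^{-3\zeta'j}$ for some
$\zeta'=\zeta'(\rho)>0$.

Remove the shells of $I$ and their neighbors. Each remaining run of shells
separates $x$ from $y$ and has no red bond, so two bond-disjoint open arms cross
it. These crossing events are independent of each other and of the
${\cal E}_j$ with $j\in I'$. By (P1) the product of their probabilities
telescopes to at most $C^{|I|+1}B(s)^2$. Summing over $I$ gives
\[
\E(\rho^R;\,x\leftrightarrow y)\le CB(s)^2\prod_{j\ge j_0}\big(1+C2^{-\zeta'j}\big)^2,
\]
and the product converges.
\end{proof}

If $x\leftrightarrow y$ in $\Lambda_L$, every bond that is red in $\Z^2$ is also
red in $\Lambda_L$. The two lemmas with $\rho=3/4$ thus give (\ref{upper}) for
$n=1$ and $t\le3/4$. For $t>3/4$, $\xi$ is bounded and there is nothing to prove.
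For $n\ge2$ we use $[G^n]\le[G^2]\le2[G]$, from (\ref{two}).

\paragraph{Lower bound.}
We now show that the spin differences within blobs can be read off from $Y$. The
idea that a constraint satisfied over a large alphabet is rarely an accident
comes from verification decoding \cite{LM}; see also \cite{LS}. The difficulty
here is that there are too many long cycles to test them all.

Choose $\kappa'>\kappa$ and $\epsilon>0$ with $\kappa'(2-\alpha+\epsilon)<1$, and
set
\[
\ell=4\lceil(\ln q)^{\kappa'}\rceil\,,\qquad k=\lceil\ell^{2-\alpha+\epsilon}\rceil\,.
\]
Then $k\ln\ell=o(\ln q)$. We call a quantity \emph{negligible} if it decays faster
than every power of $\ell$, uniformly in the other parameters. By (P1), such a
quantity is much smaller than $B(s)^2$ for $s\le\ell$.

In a square $Q$ we run the following procedure, which uses only $Y$. It keeps a
partition of the sites into classes, and a guess for the differences
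$\sigma_i-\sigma_j$ within each class. Initially the classes are single sites.
Shrink each class to a point and drop its internal bonds. A \emph{short loop} is
a cycle of at most $k$ bonds in the resulting graph, two parallel bonds being
allowed. It is \emph{consistent} if the $Y_{ij}$ on its bonds and the guessed
differences across its classes sum to zero. As long as a consistent short loop
exists, take the first one in a fixed order, merge its classes, and use its
$Y_{ij}$ to extend the guesses. The procedure \emph{succeeds} if the final classes
are the blobs of $\omega\cap Q$ and all guesses are correct.

\begin{lemma}
For $t\ge1/2$ and $Q$ of side at most $4\ell$, the procedure fails with
negligible probability.
\end{lemma}

\begin{proof}
Consider the signed sums of twists over at most $k$ distinct bonds of $Q$, at
least one of them closed. Given $\omega$, each vanishes with probability $1/q$.
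The probability that any of them vanishes is at most $(C\ell^2)^k/q$, which is
negligible. Suppose that none does. By induction, all guesses are correct, a
short loop is consistent exactly when all its bonds are open, and each class is
connected in $\omega$ and lies within a blob.

Assume that the final classes are not the blobs. Then the planar graph obtained
from $\omega\cap Q$ by shrinking the classes has a cycle, and all its cycles are
longer than $k$. Let $H$ be a blob of this graph that contains a cycle. We claim
that $H$ has a chain of more than $k/5$ bonds whose inner vertices have degree
$2$ in $H$. This is a standard fact about planar graphs (see, e.g., \cite{GGH}).
It is clear if $H$ is a cycle. Otherwise, suppress the vertices of degree $2$.
All degrees are now at least $3$, so by Euler's formula some face has at most
five sides. Its boundary contains a cycle, and so one side has more than $k/5$
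bonds.

The bonds of this chain are \emph{in series} in $\omega\cap Q$: they lie on a
common open cycle, and any open cycle through one of them contains them all. It
remains to show that so many bonds are unlikely to be in series.

Fix $N$ bonds, and order them so that each $e_i$ is, among those remaining,
farthest from $\{e_1,\ldots,e_{i-1}\}$. Call this distance $d_i$, so that
$d_2\ge\cdots\ge d_N$. Suppose that they are in series and that an annulus has
$e_i$ inside and $e_j$ outside. The two arcs of the common cycle between $e_i$ and
$e_j$ both cross the annulus. They are not connected within its part in $Q$,
since otherwise an open cycle would contain $e_i$ but not $e_j$. So the event of
(P5) occurs.

Call a dyadic length $h$ regular if no distance between two of the bonds lies in
$[h/8,8h]$. All but $O(N^2)$ dyadic lengths are regular. For each maximal run
$h,2h,\ldots,h'$ of regular lengths, and each $i\ge2$ with $d_i>8h'$, take the
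annulus around $e_i$ with radii $h$ and $h'$. Annuli of the same run are disjoint,
since their centers are more than $8h'$ apart. An annulus of a lower run has
radius at most $h/4$, and its center is either within $h/8$ of $e_i$ or farther
than $8h'$. So all the annuli are disjoint. Those around $e_i$ cover all but
$O(N^2)$ of the dyadic scales below $d_i$. By independence and (P5),
\[
\Prob(e_1,\ldots,e_N\hbox{ in series})\le C_N\prod_{i=2}^Nd_i^{-\alpha}\,.
\]
Given the earlier bonds, there are $O(Nd)$ choices of $e_i$ with $d_i=d$. The mean
number of $N$-element sets in series is therefore at most
$C_N\ell^{2+(2-\alpha)(N-1)}$. A chain of more than $k/5$ bonds contains at least
$k^N/C_N$ such sets when $k$ is large. Its probability is thus at most
$C_N\ell^{2-\epsilon N}$, and $N$ is arbitrary.
\end{proof}

We can now prove (\ref{lower}). Since $|G^n-g^n|\le n/(q-1)$, it suffices by
(\ref{guess}) to find ${\cal A}$ and $\hat u$ such that
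$\Prob({\cal A})\ge B(s)^2/C$ and $\Prob({\cal A},\hat u\ne u)$ is negligible. We
take $L$ large and distinguish two cases.

{\it i)} Suppose that $s=r\le r_q$. Run the procedure in $x+\Lambda_{2r}$. Let
${\cal A}$ be the event that $x$ and $y$ end in the same class, and let $\hat u$
be the guessed difference. Lemma 3 and (P4) give both requirements.

{\it ii)} Suppose that $s=\xi\le r_q$, with $r$ arbitrarily large. Run the
procedure in each block $Q_z=\ell z+\Lambda_\ell$, $z\in\Z^2$, contained in
$\Lambda_L$. A \emph{ring} of $Q_z$ is a lattice circuit around $\ell z$ at
distances between $3\ell/4$ and $\ell$. Call the block \emph{good} if the procedure
succeeds and some ring is open. Since $\ell/\xi$ is at least a positive power of
$\ell$, Lemma 3 and (P3) show that a block is bad with negligible probability
$\epsilon_q$.

In each block select, by a fixed rule, a ring whose sites all lie in one class.
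This is possible if the block is good. Let $\theta_z$ be the value of $\sigma$ at
a chosen site of that ring, or at $\ell z$ if there is no such ring. Rings of
neighboring blocks always intersect. Through a common site we get a guess for
$\theta_z-\theta_{z'}$, which is correct if both blocks are good. If a ring is
missing we guess $0$. Let $\hat\theta$ be a field on the block lattice that
violates the fewest of these guesses.

We use a Peierls argument, as in \cite{DKLP}, to show that
$\tau=\hat\theta-\theta$ differs at two given blocks with negligible probability.
Divide the bonds across which $\tau$ changes into components, two bonds being
adjacent if they share a plaquette. The restriction of the gradient of $\tau$ to a
component $\Gamma$ sums to zero around each plaquette, so it is the gradient of a
field $\tau^\Gamma$. Subtracting $\tau^\Gamma$ from $\hat\theta$ cannot reduce the
number of violations. Hence at least half of the guesses on $\Gamma$ are wrong.

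If $\tau$ differs at the two blocks, so does some $\tau^\Gamma$, and $\Gamma$
separates them. A separating component of $j$ bonds has diameter $O(j)$, so it
lies within distance $O(j)$ of one of the two blocks. There are at most $C^j$ such
sets. Having $j/2$ wrong guesses requires at least $j/C$ disjoint bad blocks. The
total probability is at most $\sum_{j\ge1}C^j\epsilon_q^{j/C}$, which is
negligible.

Finally, take the blocks whose centers are nearest to $x$ and to $y$. Let
${\cal A}$ be the event that $x$ and $y$ each belong to the class of the ring
selected in their block. On ${\cal A}$, the guesses in these two blocks and
$\hat\theta$ combine into a guess $\hat u$, which is wrong with negligible
probability. If $x$ has two bond-disjoint open arms to infinity and its block is
good, both arms meet the ring, so $x$ belongs to the blob of the ring. The same
holds for $y$. The FKG inequality and (P4) give
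$\Prob({\cal A})\ge B(\xi)^2/C$. This completes the proof of Theorem 1.

\paragraph{Lower temperatures.}
At $t=1/2$ the Nishimori line passes through $e^\beta=q+1$. The same correlations
are found at all lower temperatures. At $\beta=\infty$ the thermal average is the
uniform average over ground states.

\begin{theorem}
Fix $t$, $L$ and $n$. As $q\to\infty$, uniformly in $\ln(q+1)\le\beta\le\infty$,
\begin{equation}
\Prob(x\Leftrightarrow y\hbox{ in }\Lambda_L)-o(1)\le[G^n]\le
\E\big((3/4)^{R/16};\,x\leftrightarrow y\big)+o(1)\,.
\label{cold}
\end{equation}
\end{theorem}

\begin{proof}
Write $e^\beta=1+\lambda q$ with $\lambda\ge1$. All estimates below are uniform in
$\lambda$, so they include $\beta=\infty$. The Fortuin--Kasteleyn expansion reads
\[
Z=q^{|V|}\sum_A\lambda^{|A|}q^{{\rm cyc}(A)},
\]
where $A$ runs over the sets of bonds all of whose cycles have total twist zero.

With probability at least $1-3^{|E|}/q$, a cycle or self-avoiding path has total
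twist zero only if it lies in $\omega$. Assume this. Then
${\rm cyc}(A)\le{\rm cyc}(\omega)$. Equality holds exactly when
$A=\omega^\circ\cup F$, with $F$ a forest of the graph in which the blobs are
shrunk to points. Since $|A|\le|V|-1+{\rm cyc}(A)$, every other $A$ has at most
$1/q$ times the weight obtained when $F$ is a spanning tree. Thus, up to $o(1)$,
$g$ is the probability that $A\cap\omega$ joins $x$ to $y$ when $F$ is a forest
drawn with weight $\lambda^{|F|}$. This probability is $1$ if
$x\Leftrightarrow y$, which gives the lower bound.

For the upper bound, we need $x\leftrightarrow y$, and $F$ must contain every red
bond. Choose a plaquette containing each red bond. A plaquette and its neighbors
have at most $16$ bonds, so we can keep at least $R/16$ red bonds whose plaquettes
share no bond. Let $e$ be one of them, and condition on $F$ outside its
plaquette. If $e\in F$, its endpoints are disconnected in $A\setminus\{e\}$. One
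of the other three sides of the plaquette then joins different components of
$A\setminus\{e\}$, and can replace $e$. This exchange preserves the weight and is
at most three-to-one. The conditional probability of $e\in F$ is therefore at most
$3/4$, and multiplying these bounds proves the claim.
\end{proof}

For $t\ge1/2$ and $L\to\infty$, both sides of (\ref{cold}) are comparable to
$B(s)^2$. For the right side this is Lemma 2. For the left side it follows from
(P4) and the FKG inequality, since an open circuit almost surely surrounds $x$ and
$y$. For $t<1/2$ the right side decays exponentially in $r$. When $q\to\infty$ is
taken first, the phase boundary below the Nishimori point is thus vertical, and
(\ref{values}) holds along it, including at $T=0$.

\section{Conclusions}

At large $q$ the Nishimori point has the leading free energy of percolation, but
its spin correlations are those of the backbone. The reason is that a long open
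cycle can be recognized from the absence of frustration, whereas a red bond
cannot be told apart from a randomly twisted one. This gives an exact instance of
the pattern seen numerically in \cite{HJPP}: the central charge agrees with
percolation and the magnetic exponents do not. In this limit there is neither
multiscaling of the integer moments nor reentrance.

We have not determined the exponents for $r\to\infty$ at fixed finite $q$, apart
from the relation $\eta_1=\eta_2$. We expect (\ref{crit}) to break down at
distances of order $(\ln q)^{4/3}$, where a typical connection has about $\ln q$
red bonds and accidental unfrustrated cycles begin to compete with open ones. The
two limits therefore need not commute, and the fixed point beyond this crossover
remains to be identified.

\end{document}
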